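\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}
\title{Ground states of Schr\"odinger equations with periodic and inverse-square potentials: the full range of the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$-\Delta u+\Big(V(x)-\frac{\mu}{|x|^2}\Big)u=f(x,u)\quad\hbox{in }\R^N\setminus\{0\},\quad N\ge3,$$
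with periodic $V$ and $f$, where $0\notin\sigma(-\Delta+V)$ and $f$ is superlinear, subcritical and weakly monotone. We prove that a ground state exists for every $0\le\mu\le\frac{(N-2)^2}{4}$, including the Hardy constant and the values of $\mu$ at which the linear part has a kernel. When $0$ lies in a finite spectral gap we also describe the set of $\mu<0$ admitting a ground state. It contains no point between the first negative resonance and $0$, and it is a union of half-open intervals, one immediately below each negative resonance.
\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

We look for ground states of the Schr\"odinger equation
\begin{equation}\label{NSE}
-\Delta u+\Big(V(x)-\frac{\mu}{|x|^2}\Big)u=f(x,u)\quad\hbox{for }x\in\R^N\setminus\{0\},
\end{equation}
where $N\ge3$ and $\mu$ does not exceed the Hardy constant $\bmu:=\frac{(N-2)^2}{4}$. The equation models standing waves in a periodic medium with a singular defect, which is attractive for $\mu>0$ and repulsive for $\mu<0$; see \cite{GM,Pankov} for the physical background. The main case of interest is the strongly indefinite one, in which $0$ lies in a finite gap of $\sigma(-\Delta+V)$.

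For $\mu=0$ ground states were found, in increasing generality, in \cite{Pankov,SW,Liu,Me}. Guo and Mederski \cite{GM} obtained them for $0\le\mu<\bmu\,\mu(V)^+$. Here $\mu(V)^+\in(0,1]$ is the largest $M$ such that $\int|\nabla u|^2+Vu^2\,dx\ge M\int|\nabla u|^2\,dx$ on the positive spectral subspace of $-\Delta+V$. They also proved nonexistence for $\mu<0$ when $-\Delta+V$ is positive, and left open the case where $\mu<0$ and $0$ lies in a finite gap. Recently Bieganowski, Konysz and Secchi \cite{BKS} found a ground state for $\mu=\bmu$ provided that $\operatorname{ess\,inf}V>0$, and Yang, Yu and Tang \cite{YYT} found sign-changing solutions under the same condition on $V$. In all these existence results the Hardy term is too weak to move any spectrum across $0$. Our purpose is to treat every $\mu\le\bmu$.

Our standing assumptions are those of \cite{GM}. We write $F(x,u):=\int_0^uf(x,s)\,ds$.
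\begin{itemize}
\item[(V)] $V\in L^\infty(\R^N)$ is $\Z^N$-periodic and $0\notin\sigma(-\Delta+V)$.
\item[(F1)] $f:\R^N\times\R\to\R$ is a Carath\'eodory function, $\Z^N$-periodic in $x$.
\item[(F2)] $|f(x,u)|\le C(1+|u|^{p-1})$ for some $2<p<2^*:=\frac{2N}{N-2}$.
\item[(F3)] $f(x,u)/u\to0$ as $u\to0$, uniformly in $x$.
\item[(F4)] $F(x,u)/u^2\to\infty$ as $|u|\to\infty$, uniformly in $x$.
\item[(F5)] $f(x,u)/|u|$ is non-decreasing in $u$ on each of the half-lines $u<0$ and $u>0$.
\end{itemize}

For $\mu\le\bmu$ let $A_\mu$ be the Friedrichs extension of $-\Delta+V-\mu|x|^{-2}$ from $\cC_0^\infty(\R^N\setminus\{0\})$. Let $X_\mu$ be its form domain and $B_\mu$ its form, that is, the closure of
\begin{equation}\label{form}
B_\mu(u,v)=\int_{\R^N}\nabla u\cdot\nabla v+\Big(V(x)-\frac{\mu}{|x|^2}\Big)uv\,dx.
\end{equation}
Thus $X_\mu=H^1(\R^N)$ for $\mu<\bmu$, while $X_{\bmu}\supset H^1(\R^N)$ is the space used in \cite{BKS}. Solutions of \eqref{NSE} are understood as critical points of the $\cC^1$ functional
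$$\J_\mu(u):=\frac12B_\mu(u,u)-\int_{\R^N}F(x,u)\,dx,\qquad u\in X_\mu.$$
The positive spectrum, the kernel and the negative spectrum of $A_\mu$ give a splitting $X_\mu=X_\mu^+\oplus X_\mu^0\oplus X_\mu^-$, and we put $Y_\mu:=X_\mu^0\oplus X_\mu^-$. With a closed subspace $Y\subset X_\mu$ we associate the Nehari--Pankov set
$$\cN_\mu(Y):=\{u\in X_\mu\setminus Y:\ \J_\mu'(u)\hbox{ vanishes on }\R u+Y\},$$
and we let $c_\mu:=\inf_{\cN_\mu(Y_\mu)}\J_\mu$. This number is positive (Lemma \ref{LemNehari}).

\begin{Th}\label{Th1}
For every $0\le\mu\le\frac{(N-2)^2}{4}$ equation \eqref{NSE} has a ground state. Moreover $c_\mu<c_0$ if $\mu>0$.
\end{Th}

\noindent Here a {\em ground state} is a critical point $u$ with $\J_\mu(u)=c_\mu$. It has the least energy among all solutions of positive energy. Every other solution belongs to $\ker A_\mu$ and satisfies $f(x,u)=0$. Hence a ground state has the least energy among all nontrivial solutions if $\ker A_\mu=\{0\}$, or if $f(x,u)\ne0$ for $u\ne0$. In the range covered by \cite{GM} this notion coincides with the one used there, see Theorem \ref{Th3}.

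For $\mu<0$ the answer is governed by the set of {\em resonances}
$$\Sigma:=\{\mu<\bmu:\ \ker A_\mu\ne\{0\}\}.$$
In one part of the next theorem we use a lower bound for $F$ near $u=0$. It holds for $f=\Gamma(x)|u|^{p-2}u$ and is weaker than condition (F6) of \cite{GM}.
\begin{itemize}
\item[(F6$'$)] $\limsup_{u\to0}|u|^{-2^*}\inf_{x\in D}F(x,u)=\infty$ for some $D\subset[0,1)^N$ of positive measure.
\end{itemize}

\begin{Th}\label{Th2}
Suppose that $\inf\sigma(-\Delta+V)<0$. Then the negative resonances form a sequence $0>\mu_1>\mu_2>\dots$ tending to $-\infty$, and the following hold.\\
(a) If $\mu_1\le\mu<0$, then $c_\mu=c_0$ and there is no ground state.\\
(b) For each $k\ge1$ there is $\nu_k\in[\mu_{k+1},\mu_k)$ such that, for $\mu\in[\mu_{k+1},\mu_k)$, a ground state exists if and only if $\mu\ge\nu_k$. The level $c_\mu$ equals $c_0$ on $[\mu_{k+1},\nu_k)$, is strictly decreasing on $[\nu_k,\mu_k)$, and tends to $0$ as $\mu\uparrow\mu_k$.\\
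(c) If (F6\/$'$) holds, then $c_\mu\to0$ as $\mu\to-\infty$. Hence ground states exist for all sufficiently negative $\mu$.\\
(d) Let $N\ge5$, $2<p<2^*$ and $l\ge1$. There is a periodic $\Gamma\in L^\infty(\R^N)$ with $\inf\Gamma>0$ such that for $f=\Gamma(x)|u|^{p-2}u$ one has $\nu_k>\mu_{k+1}$ for $k=1,\dots,l$.
\end{Th}

Thus, in a finite gap, the set of $\mu\le\bmu$ for which a ground state exists is exactly
$$[0,\bmu]\cup\bigcup_{k\ge1}[\nu_k,\mu_k).$$
By (c) and (d), consecutive intervals may either touch or be separated.

In \cite{GM} the energy is minimized on $\cN_\mu(X_0^-)$, so the negative space is that of $-\Delta+V$ for all $\mu$. Our last result finds the exact range of $\mu\geq0$ for this constraint. Let
$$\mu^*:=\inf\big(\{\bmu\}\cup(\Sigma\cap(0,\bmu))\big),\qquad
\mu_*:=\inf\{\mu:\ B_\mu\hbox{ is negative definite on }X_0^-\},$$
so that $-\infty\le\mu_*<0$. For $\mu>\bmu$ the form \eqref{form} is no longer semibounded in $L^2(\R^N)$, but $\J_\mu$ and $\cN_\mu(X_0^-)$ still make sense with $X_\mu:=H^1(\R^N)$.

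\begin{Th}\label{Th3}
(a) If $\mu_*<\mu<\mu^*$, then $\inf_{\cN_\mu(X_0^-)}\J_\mu=c_\mu$. This infimum is attained at a critical point if and only if $\mu\ge0$.\\
(b) If $\mu^*\le\mu<\bmu$ or $\mu>\bmu$, then $\inf_{\cN_\mu(X_0^-)}\J_\mu=0$.\\
(c) Either $\mu^*=\bmu$ or $\mu^*>\bmu\,\mu(V)^+$.
\end{Th}

The number $\mu^*$ can be arbitrarily small (see the end of Section \ref{sec:Th3}), so the splitting in Theorem \ref{Th1} has to depend on $\mu$. We do not study $\cN_\mu(X_0^-)$ for $\mu\le\mu_*$. We also do not know whether (F6$'$) is needed in Theorem \ref{Th2}(c), or whether (d) holds for $N=3,4$.

Section \ref{sec:setting} contains the variational framework, and Theorem \ref{Th1} is proved in Section \ref{sec:Th1}. Once an eigenvalue has crossed $0$, the inequality $\J_\mu\le\J_0$ no longer compares the two minimax levels. Instead we move a ground state of $\J_0$ to a large distance $R$, where the Hardy term lowers the energy by an amount of order $R^{-2}$ and the change of the splitting costs only $o(R^{-2})$. Distant translates were used in this way by \'Ev\'equoz and Weth \cite{EW} for bounded potentials with a positive constant limit. There the negative space has finite dimension, and a kernel is allowed under an extra condition on $f$. The slow decay of $|x|^{-2}$ is also exploited in \cite{YYT}. Theorems \ref{Th2} and \ref{Th3} are proved in Sections \ref{sec:Th2} and \ref{sec:Th3}. For these we add convex duality \cite{Ek} and the Birman--Schwinger principle in a gap \cite{DH,ADH}. Section \ref{sec:dec} deals with Palais--Smale sequences.

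\section{Variational setting}\label{sec:setting}

We write $|\cdot|_r$ for the norm of $L^r=L^r(\R^N)$ and $\R^+:=[0,\infty)$. Integrals are taken over $\R^N$, ``definite'' means uniformly definite, and $\mu\le\bmu$ unless stated otherwise. Let
$$I(u):=\int F(x,u)\,dx,\quad G(x,u):=\tfrac12f(x,u)u-F(x,u),\quad F^*(x,s):=\sup_{z\in\R}\big(sz-F(x,z)\big).$$
Then $\J_\mu(u)-\frac12\J_\mu'(u)(u)=\int G(x,u)\,dx$. By (F2) and (F3), for every $\eps>0$
\begin{equation}\label{feps}
|f(x,u)|\le\eps|u|+C_\eps|u|^{p-1}.
\end{equation}

\begin{Lem}\label{LemF}
The function $F(x,\cdot)$ is convex and nonnegative, and $0\le G(x,\theta u)\le G(x,u)$ for $0\le\theta\le1$. Moreover, for $u,s\in\R$ and $t\ge0$,
\begin{gather}
F^*(x,tf(x,u))-\frac{t^2}{2}f(x,u)u\le G(x,u),\label{FG}\\
0\le F^*(x,s)\le C|s|+s^2.\label{Fstar}
\end{gather}
\end{Lem}
\begin{proof}
By (F3) and (F5), $q(u):=f(x,u)/u$ is nonnegative and non-decreasing in $|u|$ on each half-line. So $f(x,\cdot)$ is non-decreasing, and $F(x,\cdot)$ is convex and nonnegative. For $u\ne0$ the function $z\mapsto\frac12q(u)z^2-F(x,z)$ has derivative $z(q(u)-q(z))$, whence
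$$G(x,u)=\max_{zu\ge0}\Big(\frac12q(u)z^2-F(x,z)\Big).$$
This gives the assertion on $G$. The expression $tq(u)uz-\frac{t^2}{2}q(u)u^2-F(x,z)$ is at most $\frac12q(u)z^2-F(x,z)$, and it is nonpositive if $zu<0$. This proves \eqref{FG}. Finally $F(x,z)\ge z^2/4$ for $|z|\ge C$ by (F4), which yields \eqref{Fstar}.
\end{proof}

Let $P_\mu^+$ be the spectral projection of $A_\mu$ for $(0,\infty)$. We fix a smooth function $\chi$ which equals $0$ on $B(0,1)$ and $1$ outside $B(0,2)$.

\begin{Lem}\label{LemSpace}
(a) $X_\mu$ embeds continuously into $H^s(\R^N)$ for $0\le s<1$ and into $H^1(\{|x|>\delta\})$ for $\delta>0$. In particular, for $2\le r<2^*$ it embeds continuously into $L^r$ and compactly into $L^r_{loc}$.\\
(b) $0\notin\sigma_{ess}(A_\mu)$, and $P_\mu^+-P_0^+$ is compact in $L^2$.
\end{Lem}
\begin{proof}
(a) Only $\mu=\bmu$ needs comment. The first embedding is Frank's inequality \cite[Theorem 1.2]{Frank}. The second follows from the identity
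$$\int|\nabla u|^2-\frac{\bmu}{|x|^2}u^2\,dx=\int\Big|\nabla u+\frac{N-2}{2}\frac{x}{|x|^2}u\Big|^2dx,\qquad u\in\cC_0^\infty(\R^N\setminus\{0\}).$$

(b) Let $T_\mu:=(A_\mu+\tau)^{-1}$ and $T_0:=(A_0+\tau)^{-1}$ with $\tau$ large, and let $g_n\weakto0$ in $L^2$. Then $u_n:=T_\mu g_n\weakto0$ in $X_\mu$, so $u_n\to0$ in $L^2_{loc}$. Consequently
$$(-\Delta+V+\tau)(\chi u_n)-g_n=(\chi-1)g_n+\frac{\mu\chi u_n}{|x|^2}-2\operatorname{div}(u_n\nabla\chi)+u_n\Delta\chi\to0\quad\hbox{in }H^{-1}(\R^N).$$
Hence $\chi u_n-T_0g_n\to0$ in $H^1(\R^N)$, and $u_n-T_0g_n\to0$ in $L^2$. Thus $T_\mu-T_0$ is compact, and $\sigma_{ess}(A_\mu)=\sigma_{ess}(A_0)$ by Weyl's theorem. Some interval $(0,\delta)$ therefore misses both spectra, so $P_\mu^+=h(T_\mu)$ and $P_0^+=h(T_0)$ with the same continuous function $h$. Approximating $h$ by polynomials we see that the difference is compact.
\end{proof}

By (a), formula \eqref{form} is valid whenever $v\in X_\mu$ and $u\in H^1(\R^N)$ vanishes near the origin. By (b), $\dim X_\mu^0<\infty$ and
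$$\|u\|^2:=B_\mu(u^+,u^+)+|u^0|_2^2-B_\mu(u^-,u^-)$$
defines an equivalent norm on $X_\mu$, where $u=u^++u^0+u^-$ is the decomposition given by $A_\mu$. We say that a bounded sequence $(u_n)\subset X_\mu$ {\em vanishes} if $u_n(\cdot+y_n)\weakto0$ in $L^2$ for every sequence $(y_n)\subset\Z^N$.

\begin{Lem}\label{LemVan}
(a) If $(u_n)$ vanishes, then $u_n\to0$ and $u_n^+\to0$ in $L^p$, and $\|u_n^0\|\to0$.\\
(b) If $\|u_n\|\to\infty$ and $I(u_n)\le C\|u_n\|^2$, then $(u_n/\|u_n\|)$ vanishes.
\end{Lem}
\begin{proof}
(a) Since $u_n\weakto0$, we have $u_n^0\to0$, and $(1-\chi)u_n\to0$ in $L^2\cap L^p$. The sequence $(\chi u_n)$ is bounded in $H^1(\R^N)$ and vanishes, so it tends to $0$ in $L^p$ by Rellich's theorem and Lions' lemma \cite[Lemma 1.21]{Willem}. The projection $P_0^+$ commutes with translations by $\Z^N$, and $(P_\mu^+-P_0^+)u_n\to0$ in $L^2$. Hence $(u_n^+)$ vanishes as well.

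(b) Let $z_n:=u_n/\|u_n\|$. If $(z_n)$ does not vanish, then by Lemma \ref{LemSpace}(a) we have $z_n(\cdot+y_n)\to z\ne0$ a.e.\ along a subsequence, for some $y_n\in\Z^N$. Periodicity, (F4) and Fatou's lemma give $I(u_n)/\|u_n\|^2\to\infty$, a contradiction.
\end{proof}

Let $w,v\in X_\mu$, $t\ge0$ and $z=tw+v$. Expanding $B_\mu(z-tw,z-tw)$ we get
\begin{equation}\label{ident}
\J_\mu(z)=tB_\mu(w,z)-I(z)-\frac{t^2}{2}B_\mu(w,w)+\frac12B_\mu(v,v).
\end{equation}
We insert $B_\mu(w,\vp)=\J_\mu'(w)(\vp)+\int f(x,w)\vp\,dx$ and use \eqref{FG}. This gives the following form of an inequality from \cite{SW,GM}:
\begin{equation}\label{SWineq}
\J_\mu(tw+v)\le\int G(x,w)\,dx+\frac{t^2}{2}\J_\mu'(w)(w)+t\J_\mu'(w)(v)+\frac12B_\mu(v,v).
\end{equation}

\begin{Lem}\label{LemCoer}
Let $\mu\in\R$, and let $Z\subset X_\mu$ be the sum of a finite-dimensional space and a closed subspace on which $B_\mu$ is negative definite. Then $\J_\mu|_Z$ is weakly sequentially upper semicontinuous and tends to $-\infty$ at infinity.
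\end{Lem}
\begin{proof}
The first assertion holds because $I$ is convex and continuous. Suppose that $u_n\in Z$, $\|u_n\|\to\infty$, $\J_\mu(u_n)\ge-C$ and $z_n:=u_n/\|u_n\|\weakto z$. Then $z=0$ by (F4) and Fatou's lemma. So the finite-dimensional component of $z_n$ tends to $0$, and $\limsup B_\mu(z_n,z_n)<0$. This forces $\J_\mu(u_n)\to-\infty$, a contradiction.
\end{proof}

We call $Y\subset X_\mu$ {\em admissible} if it is a subspace as in Lemma \ref{LemCoer}, $B_\mu\le0$ on $Y$, and $Y$ has a closed $B_\mu$-orthogonal complement $Y'$ on which $B_\mu$ is positive definite. The space $Y_\mu$ is admissible.

\begin{Lem}\label{LemNehari}
Let $Y$ be admissible. Then
\begin{equation}\label{minimax}
\inf_{\cN_\mu(Y)}\J_\mu=\inf_{w\notin Y}\ \max_{\R^+w+Y}\J_\mu>0.
\end{equation}
Suppose that $B_\mu(w,w)>0$ and that $B_\mu(w,z)=\int gz\,dx$ for all $z\in X_\mu$, where $g\in L^2+L^{p/(p-1)}$. Then
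\begin{equation}\label{dual}
\inf_{\cN_\mu(Y)}\J_\mu\le\sup_{t\ge0}\Big(\int F^*(x,tg)\,dx-\frac{t^2}{2}B_\mu(w,w)\Big).
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{feps}, $\J_\mu\ge m>0$ on a small sphere of $Y'$, and each half-space $\R^+w+Y$ meets this sphere. The maximum in \eqref{minimax} exists by Lemma \ref{LemCoer} and is at least $m$. Since $\J_\mu\le0$ on $Y$, it is attained in $\cN_\mu(Y)$. Conversely, by \eqref{SWineq} every $w\in\cN_\mu(Y)$ maximizes $\J_\mu$ on $\R^+w+Y$. This proves \eqref{minimax}. If $B_\mu(w,w)>0$, then $w\notin Y$, and \eqref{dual} follows from \eqref{minimax} and \eqref{ident}.
\end{proof}

A critical point $u\notin Y_\mu$ lies in $\cN_\mu(Y_\mu)$, so $\J_\mu(u)\ge c_\mu$. A critical point $u\in Y_\mu$ satisfies $-\|u^-\|^2=\int f(x,u)u\,dx\ge0$, so $u\in X_\mu^0$, $f(x,u)=0$ and $\J_\mu(u)=0$. This justifies the comments after Theorem \ref{Th1}.

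Next we eliminate $Y_\mu$ by maximization, as in \cite{BJS}. The maximizer need not be unique, but convexity makes this harmless.

\begin{Lem}\label{LemPS}
There are $c\in(0,c_\mu]$ and $(u_n)\subset X_\mu$ such that $\J_\mu(u_n)\to c$, $\J_\mu'(u_n)\to0$ and $\J_\mu'(u_n)(u_n)\to0$.
\end{Lem}
\begin{proof}
For $w\in X_\mu^+$ let $\Psi(w):=\max_{v\in Y_\mu}\J_\mu(w+v)$, which exists by Lemma \ref{LemCoer}. Then $\Psi(w)=\frac12\|w\|^2-\Phi(w)$, where
$$\Phi(w):=\min_{v\in Y_\mu}\Big(\frac12\|v^-\|^2+I(w+v)\Big)$$
is convex. Let $v$ be any minimizer for $w$. For $h\in X_\mu^+$ we have
$$\Phi(w+h)\le\Phi(w)+I'(w+v)(h)+o(\|h\|).$$
The reverse inequality follows from $\Phi(w+h)\ge2\Phi(w)-\Phi(w-h)$. So $\Phi$ is Fr\'echet differentiable. A Fr\'echet differentiable convex function is of class $\cC^1$ \cite[Section 2]{Phelps}. Hence $\Psi\in\cC^1$, and
\begin{equation}\label{red}
\Psi'(w)=\J_\mu'(w+v)|_{X_\mu^+},\qquad\J_\mu'(w+v)|_{Y_\mu}=0.
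\end{equation}

We have $\Psi(0)=0$, $\Psi\ge\J_\mu\ge m>0$ on a small sphere, and $\Psi(tw)\to-\infty$ as $t\to\infty$ if $w\ne0$. For each $w\neq0$ the mountain pass theorem in Cerami's form \cite[Chapter IV]{Ek} gives a sequence $(w_n)$ such that $(1+\|w_n\|)\Psi'(w_n)\to0$ and $\Psi(w_n)$ converges to a number in $[m,\max_{t\ge0}\Psi(tw)]$. By \eqref{minimax} and a diagonal argument we can arrange that $\Psi(w_n)\to c\in[m,c_\mu]$. It remains to apply \eqref{red}.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{sec:Th1}

\begin{Lem}\label{LemBdd}
Let $\lambda_n\to\mu$, where either $\lambda_n,\mu<\bmu$ or $\lambda_n=\mu=\bmu$. If $0\le\J_{\lambda_n}(u_n)\le M$, $\J_{\lambda_n}'(u_n)\to0$ and $\J_{\lambda_n}'(u_n)(u_n)\to0$, then $(u_n)$ is bounded in $X_\mu$.
\end{Lem}
\begin{proof}
Suppose that $\|u_n\|\to\infty$ and put $z_n:=u_n/\|u_n\|$. By Lemma \ref{LemVan} and \eqref{feps}, $z_n^0\to0$ and $I(sz_n^+)\to0$ for each $s>0$. Apply \eqref{SWineq} to $\J_{\lambda_n}$ with $w=u_n$, $t=s/\|u_n\|$ and $v=-s(z_n^0+z_n^-)$. Since $B_{\lambda_n}\to B_\mu$ in norm,
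$$M+o(1)\ge\J_{\lambda_n}(sz_n^+)-\frac12B_{\lambda_n}(v,v)=\frac{s^2}{2}\big(\|z_n^+\|^2+\|z_n^-\|^2\big)+o(1)=\frac{s^2}{2}+o(1).$$
This is false for large $s$.
\end{proof}

The next lemma is proved in Section \ref{sec:dec}.

\begin{Lem}\label{LemDec}
Suppose that $u_n\weakto u$ in $X_\mu$, $\J_\mu'(u_n)\to0$ and $\J_\mu(u_n)\to c\in(0,c_0]$. Then $\J_\mu'(u)=0$ and, along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $c_\mu\le\J_\mu(u)\le c$;
\item[(ii)] $c=c_0$, and there are a ground state $U$ of $\J_0$ and $y_n\in\Z^N$ with $|y_n|\to\infty$ such that $u_n-u-U(\cdot-y_n)\to0$ in $L^p$.
\end{itemize}
\end{Lem}

Lemmas \ref{LemPS}, \ref{LemBdd} and \ref{LemDec} together give the following.

\begin{Cor}\label{Cor}
$\J_0$ has a ground state. If $c_\mu<c_0$, then so does $\J_\mu$.
\end{Cor}

To compare the levels we need a decay estimate of Combes--Thomas type \cite{CT}.

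\begin{Lem}\label{LemDecay}
Let $-s\in\R\setminus\sigma(A_0)$. There are $\alpha,\eta,C>0$ with the following property. Let $\Om$ be open and bounded, and let $u\in H^1(\R^N)$ solve $-\Delta u+(V+s)u=qu$ in $\Om$, where $|q|\le\eta+q_1$ in $\Om$ and $\|q_1\|_{L^{p/(p-2)}(\Om)}\le\eta$. Then, with $d:=\operatorname{dist}(\cdot,\R^N\setminus\Om)$,
$$\|u\|_{H^1(\{d>\rho\})}+\|u\|_{L^p(\{d>\rho\})}\le Ce^{-\alpha\rho}\|u\|_{H^1(\R^N)}\quad\hbox{for all }\rho>0.$$
\end{Lem}
\begin{proof}
The function $\theta:=e^{\alpha d}-1$ is bounded and Lipschitz, vanishes outside $\Om$, and satisfies $|\nabla\theta|\le\alpha(1+\theta)$. For $\vp\in H^1(\R^N)$ we test the equation with $\theta\vp$ and obtain
$$B_0(\theta u,\vp)+s\int\theta u\vp\,dx=\int q\theta u\vp+\nabla\theta\cdot(u\nabla\vp-\vp\nabla u)\,dx.$$
Put $M:=|(1+\theta)u|_2+|(1+\theta)\nabla u|_2$. Since $A_0+s:H^1\to H^{-1}$ is invertible,
$$\|\theta u\|_{H^1}\le C_0\big(\eta\|\theta u\|_{H^1}+\alpha M\big),$$
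with $C_0$ independent of $\alpha$, $\eta$ and $\Om$. Also $M\le2\|u\|_{H^1}+2\|\theta u\|_{H^1}+\alpha M$. For small $\alpha$ and $\eta$ it follows that $M+\|e^{\alpha d}u\|_{H^1}\le C\|u\|_{H^1}$. Together with the Sobolev inequality this proves the lemma.
\end{proof}

The following comparison is the main step. In Section \ref{sec:Th2} it is applied a second time, with the perturbed and the periodic problem interchanged.

\begin{Lem}\label{LemComp}
Let $\mu\le\bmu$, let $(\lambda_n)\subset(-\infty,0]$ be bounded, and let $(u_n)$ be a bounded sequence in $H^1(\R^N)$ with $\J_{\lambda_n}'(u_n)=0$. Suppose that $y_n\in\Z^N$, $R_n:=|y_n|\to\infty$ and
$$\|u_n(\cdot+y_n)-U\|_{L^p(B(0,3R_n/4))}\to0$$
for a ground state $U$ of $\J_0$. Then there are numbers $\kappa_n$ in a compact subset of $(0,\infty)$ such that
\begin{equation}\label{comp}
c_\mu\le\J_{\lambda_n}(u_n)-(\mu-\lambda_n)\kappa_nR_n^{-2}+o(R_n^{-2}).
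\end{equation}
\end{Lem}
\begin{proof}
{\em Step 1. Cutting off.} In $\Om_n:=\{\rho_0<|x-y_n|<3R_n/4\}$ the function $u_n$ solves $-\Delta u_n+Vu_n=q_nu_n$ with $q_n:=\lambda_n|x|^{-2}+f(x,u_n)/u_n$, the quotient being $0$ where $u_n=0$. On $\Om_n$ we have $|x|\ge R_n/4$, and $\|u_n\|_{L^p(\Om_n)}\le\|U\|_{L^p(\{|x|>\rho_0\})}+o(1)$. By \eqref{feps}, Lemma \ref{LemDecay} applies for a large fixed $\rho_0$ and all large $n$. Hence
\begin{equation}\label{annulus}
\|u_n\|_{H^1(D_n)}+\|u_n\|_{L^p(D_n)}\le Ce^{-\alpha R_n/4},\qquad D_n:=\{R_n/4<|x-y_n|<R_n/2\}.
\end{equation}

Take $\zeta\in\cC_0^\infty(B(0,1/2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/4)$. Put $\zeta_n:=\zeta((\cdot-y_n)/R_n)$ and $w_n:=\zeta_nu_n$. For $v\in X_\mu$ we have $\zeta_nv\in H^1(\R^N)$ and $\J_{\lambda_n}'(u_n)(\zeta_nv)=0$. Therefore
\begin{equation}\label{almost}
\J_\mu'(w_n)(v)=-(\mu-\lambda_n)\int\frac{w_nv}{|x|^2}\,dx+e_n(v),
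\end{equation}
where
$$e_n(v):=\int_{D_n}\nabla\zeta_n\cdot(u_n\nabla v-v\nabla u_n)+\big(\zeta_nf(x,u_n)-f(x,w_n)\big)v\,dx.$$
By \eqref{annulus}, \eqref{feps} and Lemma \ref{LemSpace}(a), $|e_n(v)|\le Ce^{-\alpha R_n/4}\|v\|$. On the support of $w_n$ we have $R_n/2\le|x|\le3R_n/2$. So the integral in \eqref{almost} is bounded by $CR_n^{-2}\|v\|_{L^2(\{|x|>R_n/2\})}$. As $X_\mu^0$ has finite dimension, we conclude that
\begin{equation}\label{small}
\|\J_\mu'(w_n)\|=O(R_n^{-2}),\qquad\|\J_\mu'(w_n)|_{X_\mu^0}\|=o(R_n^{-2}).
\end{equation}

{\em Step 2. Bounds for the maximizer.} We have $w_n(\cdot+y_n)\to U$ in $L^p_{loc}$ and $\int f(x,U)U\,dx\ge2c_0$. By \eqref{small} and Fatou's lemma, $B_\mu(w_n,w_n)\ge c_0$ for large $n$. In particular $w_n\notin Y_\mu$. Let $z_n=t_nw_n+v_n$, with $t_n>0$ and $v_n\in Y_\mu$, maximize $\J_\mu$ on $\R^+w_n+Y_\mu$. Then
$$0<c_\mu\le\J_\mu(z_n)\le\tfrac12t_n^2\|w_n^+\|^2,$$
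so $(t_n)$ is bounded away from $0$. From $\J_\mu(z_n)>0$ and \eqref{ident} we get
\begin{equation}\label{tn}
\frac{c_0}{2}t_n\le B_\mu(w_n,z_n)=\J_\mu'(w_n)(z_n)+\int f(x,w_n)z_n\,dx.
\end{equation}

Suppose that $\|z_n\|\to\infty$ along a subsequence, and put $\hat z_n:=z_n/\|z_n\|$. By Lemma \ref{LemVan}, $\hat z_n\to0$ in $L^p$ and $\hat z_n^0\to0$. Then \eqref{tn} and \eqref{feps} give $t_n/\|z_n\|\to0$, so $\|\hat z_n^+\|\to0$. Also $\|\hat z_n^-\|\le\|\hat z_n^+\|$, because $\J_\mu(z_n)>0$. This contradicts $\|\hat z_n\|=1$. Thus $(z_n)$ is bounded, and by \eqref{tn} so are $(t_n)$ and $(v_n)$.

{\em Step 3. The energy.} By Lemma \ref{LemF}, $\int G(x,w_n)\,dx\le\int G(x,u_n)\,dx=\J_{\lambda_n}(u_n)$. Now \eqref{SWineq}, \eqref{almost}, \eqref{small} and Step 2 yield
$$c_\mu\le\J_\mu(z_n)\le\J_{\lambda_n}(u_n)-(\mu-\lambda_n)\frac{t_n^2}{2}\int\frac{w_n^2}{|x|^2}\,dx+CR_n^{-2}\|v_n^-\|-\frac12\|v_n^-\|^2+o(R_n^{-2}).$$
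The two terms containing $v_n^-$ add up to at most $\frac12C^2R_n^{-4}$. Finally $\kappa_n:=\frac12t_n^2R_n^2\int|x|^{-2}w_n^2\,dx$ is bounded, and it is bounded away from $0$ since $\liminf|w_n|_2\ge|U|_2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
By Corollary \ref{Cor} there is a ground state $U$ of $\J_0$. Apply Lemma \ref{LemComp} with $\lambda_n=0$ and $u_n=U(\cdot-y_n)$, where $y_n\in\Z^N$ and $|y_n|\to\infty$. We obtain $c_\mu\le c_0-\mu\kappa_nR_n^{-2}+o(R_n^{-2})$. Hence
\begin{equation}\label{cle}
c_\mu\le c_0\quad\hbox{for all }\mu\le\bmu,
\end{equation}
and the inequality is strict if $\mu>0$. In that case Corollary \ref{Cor} provides a ground state.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{sec:Th2}

In this section $X:=H^1(\R^N)$, all coupling constants are less than $\bmu$, and $\langle\cdot,\cdot\rangle$ denotes the scalar product of $L^2$ or the duality extending it. The operator $S:X\to L^2$, $Su:=u/|x|$, is bounded and injective. The form $B_\mu$ defines an operator $L_\mu=L_0-\mu S^*S:X\to X^*$. By Lemma \ref{LemSpace}(b) it is Fredholm, and it is invertible exactly when $\mu\notin\Sigma$. For $\lambda\notin\Sigma$ we introduce the bounded self-adjoint operators
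$$K_\lambda:=SL_\lambda^{-1}S^*\quad\hbox{on }L^2,\qquad K:=K_0.$$
We have $L_\lambda^{-1}L_\mu=1+(\lambda-\mu)L_\lambda^{-1}S^*S$. Recall that $1+T_1T_2$ is invertible, or Fredholm, if and only if $1+T_2T_1$ is. Hence $1+(\lambda-\mu)K_\lambda$ is Fredholm, its kernel is $S(\ker A_\mu)$, and it is invertible if $\mu\notin\Sigma$. Moreover $K_\mu=(1-\mu K)^{-1}K$ for $\mu\notin\Sigma$.

\begin{Lem}\label{LemRes}
If $\inf\sigma(A_0)<0$, then the negative resonances form a sequence $\mu_k\downarrow-\infty$. The negative spectrum of $K$ consists of the isolated eigenvalues $1/\mu_k$, with finite-dimensional eigenspaces $S(\ker A_{\mu_k})$.
\end{Lem}
\begin{proof}
By the preceding remarks it suffices to show that the negative spectral subspace of $K$ has infinite dimension. That of $A_0$ is nontrivial and invariant under translations by $\Z^N$, hence infinite-dimensional. By density, $\langle A_0^{-1}g,g\rangle$ is negative definite on subspaces of $\cC_0^\infty(\R^N)$ of arbitrarily large dimension. For such $g$ we have $\langle A_0^{-1}g,g\rangle=\langle K(|x|g),|x|g\rangle$.
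\end{proof}

\begin{Lem}\label{LemMono}
Let $\mu<\lambda<\bmu$ and $\lambda\notin\Sigma$. Let $u$ be a critical point of $\J_\mu$ with $\J_\mu(u)>0$. If
\begin{equation}\label{pos}
\big\langle(1+(\lambda-\mu)K_\lambda)Su,Su\big\rangle>0,
\end{equation}
then $c_\lambda<\J_\mu(u)$. Condition \eqref{pos} holds whenever $(\mu,\lambda]\cap\Sigma=\emptyset$.
\end{Lem}
\begin{proof}
Let $\delta:=\lambda-\mu$ and $g:=f(\cdot,u)=L_\lambda u+\delta S^*Su$. For $w:=L_\lambda^{-1}g$ we compute
$$B_\lambda(w,w)=B_\lambda(u,u)+2\delta|Su|_2^2+\delta^2\langle K_\lambda Su,Su\rangle=\int gu\,dx+2\beta,$$
where $2\beta:=\delta\langle(1+\delta K_\lambda)Su,Su\rangle>0$. By \eqref{dual},
$$c_\lambda\le\sup_{t\ge0}\big(\gamma(t)-\beta t^2\big),\qquad\gamma(t):=\int F^*(x,tg)-\frac{t^2}{2}gu\,dx.$$
By \eqref{FG}, $\gamma\le\J_\mu(u)$ and $\int F^*(x,g)\,dx<\infty$. By convexity, $\gamma(t)\le t\int F^*(x,g)\,dx$ for $t\le1$. Hence the supremum is strictly less than $\J_\mu(u)$.

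Now let $(\mu,\lambda]\cap\Sigma=\emptyset$. Then $1+sK_\lambda$ is invertible for $0\le s<\delta$, and therefore $1+\delta K_\lambda\ge0$. If \eqref{pos} failed, then $Su$ would lie in the kernel of $1+\delta K_\lambda$. This would give $u\in\ker A_\mu$ and $\J_\mu(u)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The first assertion is contained in Lemma \ref{LemRes}. By \eqref{cle} and Corollary \ref{Cor}, $c_\mu=c_0$ whenever $\J_\mu$ has no ground state.

\medskip
(a) By Lemma \ref{LemMono} with $\lambda=0$, every critical point of positive energy satisfies $\J_\mu(u)>c_0\ge c_\mu$. So there is no ground state.

\medskip
(b) We first show that $c_\mu\to0$ as $\mu\uparrow\mu_k$. Choose $g\in\cC_0^\infty(\R^N)$ not orthogonal to $\ker A_{\mu_k}$. Then $|x|g$ has a nonzero component $\xi$ in the eigenspace $S(\ker A_{\mu_k})$ of $K$. By the spectral theorem
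$$\beta_\mu:=\langle L_\mu^{-1}g,g\rangle=\big\langle(1-\mu K)^{-1}K(|x|g),|x|g\big\rangle=\frac{|\xi|_2^2}{\mu_k-\mu}+O(1)\to+\infty.$$
From \eqref{dual} with $w=L_\mu^{-1}g$ and from \eqref{Fstar} we get
$$c_\mu\le\sup_{t\ge0}\Big(Ct|g|_1+t^2|g|_2^2-\frac{t^2}{2}\beta_\mu\Big)\to0.$$

Let $\Lambda$ be the set of $\mu\in[\mu_{k+1},\mu_k)$ for which a ground state exists. It is nonempty by Corollary \ref{Cor}. If $\mu\in\Lambda$ and $\mu<\lambda<\mu_k$, then $c_\lambda<c_\mu\le c_0$ by Lemma \ref{LemMono}, so $\lambda\in\Lambda$. Thus $\Lambda$ is an interval with right endpoint $\mu_k$, and $c_\mu$ is strictly decreasing on it.

It remains to prove that $\nu:=\inf\Lambda$ belongs to $\Lambda$. Suppose not, so that $c_\nu=c_0$. Take $\lambda_n\downarrow\nu$ in $\Lambda$ and ground states $u_n$ of $\J_{\lambda_n}$. The levels $c_{\lambda_n}<c_0$ increase to some $c\in(0,c_0]$. By Lemma \ref{LemBdd} we may assume that $u_n\weakto u$ in $X$. Then $\J_\nu'(u_n)\to0$ and $\J_\nu(u_n)\to c$, so Lemma \ref{LemDec} applies. In case (i) the function $u$ is a ground state of $\J_\nu$, which we have excluded. In case (ii) the assumptions of Lemma \ref{LemComp} hold, since the $L^p$ norm of $u$ on $B(y_n,3|y_n|/4)$ tends to $0$. Using \eqref{comp} with $\mu=0$ we obtain
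$$c_0\le c_{\lambda_n}-|\lambda_n|\kappa_nR_n^{-2}+o(R_n^{-2})<c_{\lambda_n}$$
for large $n$, because $|\lambda_n|\ge|\mu_k|$. This is again a contradiction, and (b) holds with $\nu_k:=\nu$.

\medskip
(c) Replacing $f(x,u)$ by $-f(x,-u)$ if necessary, we may assume that (F6$'$) holds along positive $u$. Fix a small $a>0$ with $m:=a^{-2}\inf_{x\in D}F(x,a)>0$. Since $G\ge0$, the quotient $F(x,z)/z^2$ is non-decreasing for $z>0$. So $F(x,z)\ge mz^2$ for $z\ge a$ and $x\in D$, and
\begin{equation}\label{FstarD}
F^*(x,\tau)\le a\tau+\frac{\tau^2}{4m}\quad\hbox{for }\tau\ge0,\ x\in D+\Z^N.
\end{equation}

Let $E:=\inf\sigma(A_0)<0$, and let $\psi$ be a positive continuous periodic solution of $-\Delta\psi+V\psi=E\psi$ (the principal periodic eigenfunction). For an integer $R\ge1$ let $s:=R^{-2}-E>0$, let $g$ be the characteristic function of $(D+\Z^N)\cap[0,R)^N$, and let $w:=(A_0+s)^{-1}g$. Fix $h\in\cC_0^\infty(\R^N)$ equal to $1$ on $[0,1]^N$, and put $\vp:=\psi\,h(\cdot/R)$. Then
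$$\langle(A_0+s)\vp,\vp\rangle=R^{-2}\int\psi(x)^2\big(|\nabla h|^2+h^2\big)(x/R)\,dx\le CR^{N-2}.$$
Since $A_0+s>0$, the Cauchy--Schwarz inequality gives
$$\langle g,w\rangle\ge\frac{\langle g,\vp\rangle^2}{\langle(A_0+s)\vp,\vp\rangle}\ge\kappa R^{N+2},$$
with $\kappa>0$ independent of $a$ and $R$. We take the least $R$ such that $\kappa R^2\ge2/m$.

For large $\rho$ put $w_\rho:=(1-\chi(\cdot/\rho))w$. Then $(A_0+s)w_\rho=g+e_\rho$, where $e_\rho$ is supported in $\{\rho\le|x|\le2\rho\}$ and $|e_\rho|\le C(|w|+|\nabla w|)$. Lemma \ref{LemDecay}, with $q=0$ and $\Om=\{\rho/2<|x|<3\rho\}$, shows that $e_\rho\to0$ in $L^1\cap L^2$ as $\rho\to\infty$.

Choose $y_\mu\in\Z^N$ with $|\mu|/|y_\mu|^2\to s$ as $\mu\to-\infty$. Then
$$L_\mu\big(w_\rho(\cdot-y_\mu)\big)=(g+e)(\cdot-y_\mu),\qquad e:=e_\rho+\Big(\frac{|\mu|}{|x+y_\mu|^2}-s\Big)w_\rho,$$
and $e\to e_\rho$ in $L^1\cap L^2$ as $\mu\to-\infty$. By convexity of $F^*$, \eqref{FstarD} and \eqref{Fstar},
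$$\int F^*(x,t(g+e))\,dx\le\frac12\int F^*(x,2tg)+F^*(x,2te)\,dx\le R^N\Big(at+\frac{t^2}{2m}\Big)+Ct|e|_1+2t^2|e|_2^2.$$
We apply \eqref{dual} to $w_\rho(\cdot-y_\mu)$, and let first $\mu\to-\infty$ and then $\rho\to\infty$. This gives
$$\limsup_{\mu\to-\infty}c_\mu\le\sup_{t\ge0}\Big(aR^Nt-\frac{\kappa}{4}R^{N+2}t^2\Big)=\frac{a^2R^{N-2}}{\kappa}\le C\Big(\frac{a^{2^*}}{\inf_{x\in D}F(x,a)}\Big)^{\frac{N-2}{2}}.$$
In the last step we used $R\le Cm^{-1/2}$, which holds because $m\le1$ for small $a$ by (F3). By (F6$'$) the right-hand side can be made arbitrarily small. Corollary \ref{Cor} completes the proof of (c).

\medskip
(d) Let $\omega_r:=B(0,r)+\Z^N$, and let $\Gamma:=1$ on $\omega_r$ and $\Gamma:=r^4$ elsewhere. The resonances and the operator $K$ do not depend on $r$. Fix $k\le l$ and $\mu\in(\mu_{k+1},\mu_k)$. By (b) it suffices to show that $\J_\mu$ has no ground state when $r$ is small.

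Put $p':=p/(p-1)$ and $m:=p/(p-2)$, so that $m>N/2>2$. Take $w=h(\cdot/r)$ with $0\ne h\in\cC_0^\infty(B(0,1))$. Then $A_0w$ is supported in $B(0,r)$, $|A_0w|\le Cr^{-2}$, and $B_0(w,w)\ge C^{-1}r^{N-2}$ for small $r$. By \eqref{dual},
$$c_0\le\sup_{t\ge0}\big(Ct^{p'}r^{N-2p'}-C^{-1}t^2r^{N-2}\big)\le Cr^{N-2m}.$$
Suppose that $u$ is a ground state of $\J_\mu$, and put $q:=\Gamma|u|^{p-2}$. By \eqref{cle},
$$\int\Gamma^{1-m}q^m\,dx=\int\Gamma|u|^p\,dx\le Cr^{N-2m}.$$
For every unit cube $Q$, H\"older's inequality on $Q\cap\omega_r$ and on $Q\setminus\omega_r$ gives
\begin{equation}\label{qsmall}
\|q\|_{L^2(Q)}\le C(r^{N/2-2}+r^2).
\end{equation}

Let $\phi\in\ker A_{\mu_j}$ with $j\le k$. Lemma \ref{LemDecay} on $B(y,|y|/2)$ gives $\|\phi\|_{L^2(B(y,2))}\le Ce^{-\alpha|y|/2}$. Since $\mu_j<0$, Kato's inequality gives $-\Delta|\phi|\le|V|_\infty|\phi|$ weakly. The local estimate for subsolutions \cite[Theorem 8.17]{GT} then yields $|\phi(x)|\le Ce^{-\alpha|x|/2}$. Now
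$$(\mu_j-\mu)\langle Su,S\phi\rangle=B_\mu(u,\phi)=\langle Su,|x|q\phi\rangle,$$
and $|x|q\phi\to0$ in $L^2$ as $r\to0$, by \eqref{qsmall} and $N\ge5$. Hence $|\Pi Su|_2=o(1)|Su|_2$, where $\Pi$ is the spectral projection of $K$ for the eigenvalues $1/\mu_1,\dots,1/\mu_k$. On the range of $1-\Pi$ we have $1-\mu K\ge1-\mu/\mu_{k+1}>0$. So \eqref{pos} holds with $\lambda=0$ when $r$ is small. Then $c_0<\J_\mu(u)=c_\mu$, which contradicts \eqref{cle}.
\end{proof}

\section{Proof of Theorem \ref{Th3}}\label{sec:Th3}

Let $Y:=X_0^-$ and $\mu>\mu_*$, and consider $B_\mu$ on $X=H^1(\R^N)$. Since $B_\mu$ is negative definite on $Y$, the space $Y':=\{z\in X:B_\mu(z,Y)=0\}$ is the graph of a bounded operator from $X_0^+$ to $Y$. The restriction of $B_\mu$ to $Y'$ is given by the Schur complement
$$Q_\mu(w):=\max_{v\in Y}B_\mu(w+v,w+v),\qquad w\in X_0^+.$$
The self-adjoint operator on $X_0^+$ representing $Q_\mu$ is norm continuous in $\mu$, and it is invertible if and only if $L_\mu$ is.

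\begin{proof}[Proof of Theorem \ref{Th3}]
(a) For $\mu_*<\mu\le0$ we have $Q_\mu(w)\ge B_\mu(w,w)\ge B_0(w,w)$. So $Q_\mu$ is positive definite and $(\mu_*,0]\cap\Sigma=\emptyset$. By continuity and invertibility, $Q_\mu$ stays positive definite for $0\le\mu<\mu^*$. Thus both $X_0^-$ and $Y_\mu$ are admissible for $\mu_*<\mu<\mu^*$, and $B_\mu$ is negative definite on both.

Call these spaces $Z_1$ and $Z_2$, in either order. Let $u\in\cN_\mu(Z_1)$, $g:=f(\cdot,u)$ and $w:=L_\mu^{-1}g$. Then $B_\mu(u-w,\cdot)=\J_\mu'(u)$ vanishes on $\R u+Z_1$. In particular $B_\mu(u-w,u-w)\ge0$, and
$$B_\mu(w,w)=B_\mu(u,u)+B_\mu(u-w,u-w)\ge B_\mu(u,u)=\int gu\,dx>0.$$
By \eqref{dual} and \eqref{FG}, $\inf_{\cN_\mu(Z_2)}\J_\mu\le\int G(x,u)\,dx=\J_\mu(u)$. By symmetry the two infima are equal. For $\mu\ge0$ the common value is attained at a critical point by Theorem \ref{Th1}. For $\mu<0$ it is not, by Lemma \ref{LemMono} with $\lambda=0$ and \eqref{cle}.

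\medskip
(b) We first find $w_0\in X_0^+\setminus\{0\}$ with $Q_\mu(w_0)\le0$. If $\mu^*<\bmu$, then $\mu^*\in\Sigma$. Take $0\ne\phi\in\ker A_{\mu^*}$. Then $\phi\notin Y$, and $w_0:=P_0^+\phi$ satisfies $Q_\mu(w_0)\le Q_{\mu^*}(w_0)=0$.

If $\mu>\bmu$, take $\vp\in\cC_0^\infty(\R^N\setminus\{0\})$ with $|\nabla\vp|_2^2-\mu|S\vp|_2^2=-1$, and put $\vp_\eps:=\eps^{1-N/2}\vp(\cdot/\eps)$. Then $B_\mu(\vp_\eps,\vp_\eps)\to-1$ as $\eps\to0$. The space $Y$ embeds into $H^2(\R^N)$, hence into $L^r$ for some $r>2^*$. For $v\in Y$ we therefore have
$$|B_\mu(\vp_\eps,v)|\le C\eps|A_0v|_2+C\eps^{N/2-1-N/r}|v|_r=o(1)\|v\|_{H^1}.$$
So $Q_\mu(P_0^+\vp_\eps)<0$ for small $\eps$, and we take $w_0:=P_0^+\vp_\eps$.

On the other hand $Q_\mu(w_1)>0$ if $w_1$ is a distant $\Z^N$-translate of a nonzero element of $X_0^+$, since the Hardy term of such translates tends to $0$. On the segment joining $w_0$ to $w_1$ we find points $\tilde w_n$, bounded away from $0$, with $0<Q_\mu(\tilde w_n)\to0$. By \eqref{feps} and Lemma \ref{LemCoer}, $\J_\mu$ has a positive maximum on $\R^+\tilde w_n+Y$. It is attained at some $u_n=t_n\tilde w_n+v_n\in\cN_\mu(Y)$. Lemma \ref{LemCoer} with $Z=\R w_0+\R w_1+Y$ shows that $(t_n)$ is bounded. Hence $\J_\mu(u_n)\le\frac12t_n^2Q_\mu(\tilde w_n)\to0$. Since $G\ge0$, we have $\J_\mu\ge0$ on $\cN_\mu(Y)$, and (b) follows.

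\medskip
(c) Let $\mu^*<\bmu$ and $w_0=P_0^+\phi$ as in (b). The Hardy inequality is strict for nonzero functions, so
$$0=Q_{\mu^*}(w_0)\ge B_{\mu^*}(w_0,w_0)\ge\mu(V)^+|\nabla w_0|_2^2-\mu^*|Sw_0|_2^2>\big(\bmu\,\mu(V)^+-\mu^*\big)|Sw_0|_2^2.$$
Hence $\mu^*>\bmu\,\mu(V)^+$.
\end{proof}

To see that $\mu^*$ can be small, take a smooth periodic function $\psi$ with $0<\psi\le1$, equal to $1$ on $B(0,1/8)$ and to $\eps$ on $B(0,1/2)\setminus B(0,1/4)$. The potential $V:=\Delta\psi/\psi+\eps^2$ satisfies (V), since $\inf\sigma(A_0)=\eps^2$. Let $h\in\cC_0^\infty(B(0,1/2))$ equal $1$ on $B(0,1/4)$. Then $B_0(\psi h,\psi h)=\int\psi^2(|\nabla h|^2+\eps^2h^2)\,dx\le C\eps^2$, while $|S(\psi h)|_2\ge C^{-1}$. Hence $\mu^*\le C\eps^2$.

\section{Decomposition of Palais--Smale sequences}\label{sec:dec}

Full decompositions are given in \cite{GM} and \cite{BKS} in their respective settings. At levels not exceeding $c_0$ there is a short argument which covers all $\mu\le\bmu$.

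\begin{proof}[Proof of Lemma \ref{LemDec}]
We pass to subsequences without comment. By Lemma \ref{LemSpace}(a), $u_n\to u$ in $L^p_{loc}$ and a.e. Testing with $\cC_0^\infty(\R^N\setminus\{0\})$ gives $\J_\mu'(u)=0$. Since $\int G(x,u_n)\,dx\to c$ and $G\ge0$, Fatou's lemma gives $\J_\mu(u)=\int G(x,u)\,dx\le c$. If $\J_\mu(u)>0$, then (i) holds. So assume that $\int G(x,u)\,dx=0$.

If $(u_n-u)$ vanished, then $u_n\to u$ in $L^p$ by Lemma \ref{LemVan}. By \eqref{feps} we could apply Fatou's lemma to $\eps u_n^2+C_\eps|u_n|^p-G(x,u_n)\ge0$ and obtain $c\le\eps\sup_n|u_n|_2^2$ for every $\eps>0$. This is impossible. Hence $(u_n-u)(\cdot+y_n)\weakto U\ne0$ in $L^2$ for some $y_n\in\Z^N$. Necessarily $|y_n|\to\infty$, so $u_n(\cdot+y_n)\weakto U$. By Lemma \ref{LemSpace}(a), $U\in H^1(\R^N)$, and the convergence holds weakly in $H^1_{loc}$, strongly in $L^p_{loc}$ and a.e. Testing $\J_\mu'(u_n)$ with $\vp(\cdot-y_n)$, where $\vp\in\cC_0^\infty(\R^N)$, we find $\J_0'(U)=0$. Therefore
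$$c_0\ge c\ge\int G(x,U)\,dx=\J_0(U)\ge c_0.$$
So $c=c_0$ and $U$ is a ground state of $\J_0$.

The sequence $r_n:=u_n-u-U(\cdot-y_n)$ is bounded in $X_\mu$, and both $r_n$ and $r_n(\cdot+y_n)$ tend weakly to $0$ in $L^2$. Suppose that $(r_n)$ does not vanish. Then there are $y_n'\in\Z^N$ with $|y_n'|\to\infty$ and $|y_n'-y_n|\to\infty$ such that $u_n(\cdot+y_n')\weakto U'\ne0$. As before $\J_0'(U')=0$. Apply Fatou's lemma on the disjoint balls $B(y_n,\rho)$ and $B(y_n',\rho)$, and let $\rho\to\infty$. This gives $c\ge\J_0(U)+\J_0(U')\ge2c_0$, a contradiction. Hence $(r_n)$ vanishes, so $r_n\to0$ in $L^p$ and (ii) holds.
\end{proof}

\end{document}
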